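\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Convex solutions of the 2-Hessian equation]
{A Short Proof of Interior \(C^{2,\alpha}\) Regularity for Convex
Solutions of the 2-Hessian Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou and Zhu showed that a convex viscosity solution of
\(\sigma_2(D^2u)=f\), with \(f\) positive and of class
\(C^{0,\alpha}\), is \(C^{2,\alpha}\) in the interior and satisfies a
uniform estimate.  We give a short proof.  We compare \(u\) with its
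average \((1-r^2\Delta)^{-1}u\).  A variance identity and the
Cauchy--Schwarz inequality yield two differential inequalities in
\(r\), and these integrate to a Hessian bound.  The argument applies
directly to the viscosity solution and uses no earlier regularity
result for the 2-Hessian equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior Schauder theory of convex solutions of
\[
 \sigma_2(D^2u)=f(x)\quad\text{in }\Omega\subset\R^n,
\]
with a positive H\"older continuous right-hand side.  We give a short
proof of the following theorem of Zhou and Zhu \cite{ZhouZhu}.

\begin{theorem}
\label{main}
Fix \(n\ge2\), \(\alpha\in(0,1)\), an open set \(\Omega\subset\R^n\),
and a positive function \(f\in C^{0,\alpha}_{\mathrm{loc}}(\Omega)\).
Every convex admissible viscosity solution \(u\in C(\Omega)\) of
\(\sigma_2(D^2u)=f\) lies in \(C^{2,\alpha}_{\mathrm{loc}}(\Omega)\).
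When \(\Omega=B_2\), it satisfies
\begin{equation}
 \|u\|_{C^{2,\alpha}(B_{1/4})}
 \le
 C\bigl(n,\alpha,\|u\|_{L^\infty(B_2)},
 \|f^{-1}\|_{L^\infty(B_2)},\|f\|_{C^{0,\alpha}(B_2)}\bigr),
 \label{main-est}
\end{equation}
provided the three norms on the right are finite.
\end{theorem}

For \(n=2\) we have \(\sigma_2=\det\), and the theorem belongs to
Caffarelli's theory of the Monge--Amp\`ere equation
\cite{CaffarelliMA}.

\medskip

We begin with some history.  The Dirichlet problem for \(k\)-Hessian
equations was solved by Caffarelli, Nirenberg, and Spruck \cite{CNS},
and the Pogorelov estimate for them is due to Chou and Wang
\cite{ChouWang}.  The examples of Urbas \cite{Urbas} exclude a purely
interior Hessian estimate for \(k\ge3\).  For \(\sigma_2=1\), such an
estimate was found by Warren and Yuan \cite{WarrenYuan} in dimension
three, by Shankar and Yuan \cite{ShankarYuan} in dimension four, and
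by Li and Wu \cite{LiWu} in all dimensions.

\medskip

Smooth convex solutions were treated by Guan and Qiu \cite{GuanQiu}
and by McGonagle, Song, and Yuan \cite{McGonagleSongYuan}.  Convex
viscosity solutions were shown to be regular by Mooney \cite{Mooney}
for constant \(f\), and by Chen, Jian, Tu, and Zhou
\cite{ChenJianTuZhou} for Lipschitz \(f\).  The proof of
Theorem~\ref{main} in \cite{ZhouZhu} combines a Legendre--Lewy
transform, a small-perturbation theorem, a strong maximum principle
for an adjoint equation, Mooney's strict \(2\)-convexity theorem, and
compactness.

\medskip

Several later proofs dispense with convexity.  Chen, Zhou, and Zhu
\cite{ChenZhouZhu} spread a large value of \(\Delta u\) over a set of
definite measure, and contradict this by a Pogorelov estimate for an
auxiliary Dirichlet problem.  Lyu \cite{Lyu} combines their
second-difference estimate with a \(W^{2,p}\) theory.  The most direct
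argument known to us is the three-point maximum principle of Hung,
Liu, and Trudinger \cite{HungLiuTrudinger}, which allows Dini data.
It combines five kinds of variations of a collinear triple with
auxiliary matrix inequalities and a profile defined by a Riccati
equation.  It gives an a priori estimate for \(C^2\) solutions with
bounded gradient, so an approximation step is still needed for
Theorem~\ref{main}.

\medskip

Our proof is built on the average \(u_r=(1-r^2\Delta)^{-1}u\), and it
borrows from three sources.  The closest is
\cite[Section~2]{ChenZhouZhu}.  That section already contains this
average, the idea of following a localized maximum of \(\Delta u_r\)
as \(r\) varies, and forms of the identity \eqref{variance} and of the
inequality \eqref{fine} below.  There they serve as a preliminary
step, for smooth solutions and at scales below the reciprocal of an
assumed bound for \(\Delta u\).  Second, we localize as in
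\cite{HungLiuTrudinger}, dividing a second difference by the first
power of its length and subtracting a quadratic penalty.  Third,
averages of a weak solution are used as lower test functions by Jin,
Liu, and Zhang \cite{JinLiuZhang}, who follow Deng, Hu, Huang, Liu,
Sheng, and Zhang.

\medskip

Two things have to be shown about the bounded quantity
\[
 q=\frac{u_r-u}{r}=r\Delta u_r .
\]
It must tend to zero with \(r\), and it must do so at a linear rate,
which is the Hessian bound.  At a penalized maximum of
\(q(\cdot,r)\), the supersolution property gives
\(\sigma_2(D^2u_r)\le f+Cq\).  From this we deduce, at the same point,
\[
 r\,\partial_rq\ge cq-r,
 \qquad
 r\,\partial_rq\ge\bigl(1-C\sqrt{q+r^\alpha}\,\bigr)q .
\]
The first inequality makes the maximum decay like a small power of
\(r\).  The error in the second is then integrable against \(dr/r\),
and the decay becomes linear.

\medskip

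The first inequality is the new ingredient.  It holds because
\(\partial_rq\) is an average of radial second derivatives of \(u\),
which are nonnegative.  It needs no smallness of \(q\), and with it
the averaging argument alone proves the Hessian bound.  There is no
barrier, profile, change of variables, auxiliary Dirichlet problem, or
compactness argument.  We do use convexity and the H\"older continuity
of \(f\), so we do not recover the more general results of
\cite{ChenZhouZhu,HungLiuTrudinger}.

\medskip

Section~2 introduces the average and proves two inequalities for its
Hessian.  Section~3 integrates them to bound \(D^2u\).  In Section~4,
the classical theory of uniformly elliptic equations finishes the
proof of Theorem~\ref{main}.

\section{The resolvent average}

In this section we fix the local setting and compute \(\partial_rq\)
in two ways.  Each formula leads to a lower bound for \(\partial_rq\)
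in terms of \(\sigma_2(D^2u_r)\).

\subsection{The local setting}

For \(X\in\Sym(n)\) with Frobenius norm \(|X|\), we have
\begin{equation}
 2\sigma_2(X)=(\tr X)^2-|X|^2 .
 \label{sigma}
\end{equation}
On the convex cone \(\Gamma_2=\{\tr X>0,\ \sigma_2(X)>0\}\), the
matrix \(D\sigma_2(X)=(\tr X)I-X\) is positive definite and
\(\sqrt{\sigma_2}\) is concave \cite[Section~1]{CNS}.  By continuity,
\(\sqrt{\sigma_2}\) is concave and nondecreasing on nonnegative
matrices.  We call \(u\) an admissible viscosity solution if
\(\sigma_2(D^2\varphi(x))\ge f(x)\) whenever \(\varphi\in C^2\)
touches \(u\) from above at \(x\) with \(D^2\varphi(x)\in\Gamma_2\),
and the opposite inequality holds whenever such a \(\varphi\) touches
from below.

Until the proof of Theorem~\ref{main}, we assume that
\(u:\R^n\to\R\) is convex and \(L\)-Lipschitz, that \(u(0)=0\), and
that \(u\) is an admissible viscosity solution of
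\begin{equation}
 \sigma_2(D^2u)=f\quad\text{in }B_3,
 \qquad f\ge\lambda>0,
 \qquad \|f\|_{C^{0,\alpha}(B_3)}\le\Lambda .
 \label{setting}
\end{equation}
The positive constants \(c,C,C_0,C_1\) depend only on
\(n,\alpha,\lambda,\Lambda,L\).

By Alexandrov's theorem, \(u\) has a second-order Taylor expansion at
almost every point.  Its Hessian \(D^2u\) in this sense is the density
of the absolutely continuous part of the distributional Hessian, which
is a nonnegative matrix-valued measure
\cite[Sections~6.3--6.4]{EvansGariepy}.

\begin{lemma}
\label{ae}
We have \(\sigma_2(D^2u)=f\) almost everywhere in \(B_3\).  If
\(x\in B_2\), \(a=\sqrt{f(x)}\), and
\(H=\|\sqrt f\|_{C^{0,\alpha}(B_3)}\), then
\begin{equation}
 \sqrt{\sigma_2(D^2u(y))}\ge a-H|y-x|^\alpha
 \qquad\text{for a.e. }y\in\R^n .
 \label{sub}
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \(u\) has a second-order Taylor polynomial \(p\) at
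\(y\in B_3\).  For \(\varepsilon>0\), the function
\(p+\varepsilon|\cdot-y|^2\) is an admissible upper test.  Hence
\(\sigma_2(D^2u(y))\ge f(y)\), and so \(D^2u(y)\in\Gamma_2\).  For
small \(\varepsilon\), the lower test \(p-\varepsilon|\cdot-y|^2\) is
then admissible too, and equality follows.  This gives \eqref{sub} in
\(B_3\).  Outside \(B_3\) we have \(|y-x|\ge1\), and the right-hand
side of \eqref{sub} is nonpositive.
\end{proof}

\subsection{The average and its derivative in the scale}

Let \(U(\cdot,s)=e^{s\Delta}u\) be the heat extension of \(u\).  For
\(s>0\) it is smooth, convex, and \(L\)-Lipschitz in \(x\), and
\begin{equation}
 0<\Delta U(x,s)\le Cs^{-1/2}.
 \label{heat}
\end{equation}
The lower bound holds because \(u\) is convex and not affine.  The
upper bound follows by putting one derivative on \(u\) and one on the
heat kernel.  For \(r>0\), define
\[
 u_r(x)=\int_0^\infty e^{-t}\,U(x,r^2t)\,dt,
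 \qquad
 q(x,r)=\frac{u_r(x)-u(x)}{r}.
\]
Equivalently, \(u_r(x)=\av{u(x+r\sqrt{2t}\,z)}\), where
\(\av{\,\cdot\,}\) is the integral over
\((z,t)\in\R^n\times(0,\infty)\) against the probability measure
\((2\pi)^{-n/2}e^{-|z|^2/2}e^{-t}\,dz\,dt\).

\begin{lemma}
\label{formulas}
The function \(u_r\) is convex and of class \(C^2\), and
\begin{equation}
 q=r\Delta u_r,
 \qquad
 \partial_rq=\int_0^\infty(2t-1)e^{-t}\,\Delta U(x,r^2t)\,dt .
 \label{first}
\end{equation}
In particular, \(0<q\le A\) and \(|\partial_rq|\le C/r\), where
\(A=A(n,L)\).  For a smooth convex Lipschitz function \(u\) with
bounded Hessian, we also have
\begin{equation}
 \partial_rq=\av{z^TD^2u(x+r\sqrt{2t}\,z)\,z}.
 \label{second}
\end{equation}
\end{lemma}

\begin{proof}
Since \(|D^2U|\le\Delta U=\partial_sU\), the bound \eqref{heat} lets
us differentiate under the integral twice in \(x\) or once in \(r\).
Integration by parts in \(t\) gives \(u_r-u=r^2\Delta u_r\).
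Moreover,
\[
 \partial_rq=\frac{\partial_ru_r}{r}-\Delta u_r,
 \qquad
 \partial_ru_r=2r\int_0^\infty te^{-t}\,\Delta U(x,r^2t)\,dt .
\]
This proves \eqref{first}, and the bounds follow from \eqref{heat}.
In the smooth case, Gaussian integration by parts in \(z\) gives
\[
 q=r\av{\Delta u(x+r\sqrt{2t}\,z)}
  =\av{(2t)^{-1/2}\,z\cdot Du(x+r\sqrt{2t}\,z)}.
\]
Differentiating the last expression in \(r\) yields \eqref{second}.
\end{proof}

\subsection{Two inequalities for the averaged Hessian}

\begin{proposition}
\label{key}
For \(x\in B_2\) and \(0<r\le1\), put
\[
 M=D^2u_r(x),\qquad T=\tr M,\qquad S=\sigma_2(M),
 \qquad b=\partial_rq(x,r).
\]
Then \(b\ge0\), and
\begin{align}
 T&\le CS\bigl(b+\sqrt{2S}\bigr),
 \label{rough}\\
 (1-b/T)_+^2&\le C\bigl(S-f(x)\bigr)_++Cr^\alpha .
 \label{fine}
\end{align}
\end{proposition}

\begin{proof}
The equation will enter only through \eqref{sub}, and we prove
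\eqref{fine} with \(a^2\) in place of \(f(x)\).  By Jensen's
inequality and the monotonicity of \(\sqrt{\sigma_2}\), the function
\(U(\cdot,\varepsilon)\) satisfies \eqref{sub} with
\(a-C\varepsilon^{\alpha/2}\) in place of \(a\).  By \eqref{heat},
\eqref{first}, and dominated convergence, its quantities \(M\) and
\(b\) tend to those of \(u\) as \(\varepsilon\downarrow0\).  We may
therefore assume that \(u\) is smooth, with bounded Hessian and
\(\Delta u>0\), and that \(\sqrt\lambda/2\le a\le\sqrt\Lambda\).

Set
\[
 X=D^2u(x+r\sqrt{2t}\,z),\qquad h=\tr X,\qquad
 g=\sqrt{\sigma_2(X)},\qquad P=M/T .
\]
Then \(\av X=M\) and \(\av h=T\).  Lemma~\ref{formulas} and
\eqref{sub} read
\begin{equation}
 b=\av{(2t-1)h}=\av{z^TXz}\ge0,
 \qquad
 g\ge a-H\bigl(r\sqrt{2t}\,|z|\bigr)^\alpha .
 \label{data}
\end{equation}
Expanding the square gives
\(\av{|X-hP|^2/h}=\av{|X|^2/h}-|M|^2/T\).  By \eqref{sigma}, this is
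the variance identity
\begin{equation}
 \av{\frac{g^2}{h}}+\frac12\av{\frac{|X-hP|^2}{h}}=\frac ST .
 \label{variance}
\end{equation}
We apply the Cauchy--Schwarz inequality to each term on the left.  For
every weight \(\psi=\psi(z,t)\ge0\), we get
\begin{equation}
 \av{g\sqrt\psi}^2\le\frac ST\av{\psi h},
 \qquad
 \av{|X-hP|}\le\sqrt{2S}.
 \label{CS}
\end{equation}
The two assertions correspond to two choices of \(\psi\).

To prove \eqref{rough}, take
\[
 \psi=\mathbf 1_E\,z^TPz,
 \qquad
 E=\bigl\{|z|\le1,\ H(2t)^{\alpha/2}\le a/2\bigr\}.
\]
Since \(P\ge0\) and \(\tr P=1\), we have \(0\le\psi\le1\), and by
rotational symmetry \(\av\psi=\av{\mathbf 1_E|z|^2}/n\ge c\).  Also
\(g\ge a/2\) on \(E\).  Hence
\(\av{g\sqrt\psi}\ge\frac a2\av\psi\ge c\).  On the other hand,
\(X\ge0\) gives
\[
 \av{\psi h}\le\av{z^TXz}+\av{|X-hP|}\le b+\sqrt{2S}.
\]
Now \eqref{rough} follows from \eqref{CS}.

To prove \eqref{fine}, we may suppose that \(b<T\).  Take
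\[
 \psi=1+\theta(t-1),
 \qquad
 \theta=\tfrac14(1-b/T)\in(0,\tfrac14].
\]
By \eqref{data},
\(\av{\psi h}=T+\theta(b-T)/2=(1-2\theta^2)T\).  We have
\(\sqrt{1+s}\ge1+s/2-s^2/2\) for \(s\ge-1\), while \(\av{t-1}=0\) and
\(\av{(t-1)^2}=1\).  Therefore
\(\av{g\sqrt\psi}\ge a(1-\theta^2/2)-Cr^\alpha\), and \eqref{CS} gives
\[
 a^2(1-\theta^2)-Cr^\alpha\le(1-2\theta^2)S .
\]
Thus \(a^2\theta^2\le(1-2\theta^2)(S-a^2)+Cr^\alpha\), which proves
\eqref{fine}.
\end{proof}

\section{The Hessian bound}

Proposition~\ref{key} is useful where \(S\) is bounded from above.  We
obtain such a bound from the supersolution property at a penalized
maximum of \(q(\cdot,r)\), and then follow this maximum as \(r\)
varies.

\begin{proposition}
\label{hessian}
In the setting of Section~2, \(u\in C^{1,1}(B_1)\) and
\(0\le D^2u\le C_0I\) almost everywhere in \(B_1\).
\end{proposition}

\begin{proof}
Fix \(x_0\in B_1\), and for \(0<r\le1\) let
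\[
 N(r)=\max_{|x-x_0|\le1}\bigl\{q(x,r)-A|x-x_0|^2\bigr\}.
\]
Since \(0<q\le A\), every maximum point \(x\) lies in the open ball
\(B_1(x_0)\subset B_2\), and
\[
 0<q(x_0,r)\le N(r)\le q(x,r)\le A .
\]
By Lemma~\ref{formulas}, \(N\) is locally Lipschitz on \((0,1]\).  Let
\(r<1\) be a point where \(N\) is differentiable, and let \(x\) be a
maximum point.  We write \(q=q(x,r)\) and use the notation of
Proposition~\ref{key}, so that \(q=rT\).  The function
\(N-q(x,\cdot)\) has a minimum at \(r\), and hence \(N'(r)=b\ge0\).

We claim that
\begin{equation}
 S\le f(x)+2(n-1)Aq .
 \label{super}
\end{equation}
Up to an additive constant, \(u_r-Ar|\cdot-x_0|^2\) touches \(u\) from
below at \(x\), with Hessian \(M-2ArI\).  If \eqref{super} fails, then
\[
 \sigma_2(M-sI)\ge S-(n-1)sT>f(x)>0
 \qquad\text{for }0\le s\le2Ar .
\]
By \eqref{sigma}, the trace of \(M-sI\) cannot vanish on this
interval, so it stays positive.  The lower test is thus admissible and
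violates the supersolution inequality.  This proves \eqref{super}.

In particular \(S\le C\), and Proposition~\ref{key} becomes
\begin{equation}
 q\le C_1r(N'+1),
 \qquad
 1-\frac{rN'}{q}\le C\sqrt{q+r^\alpha}.
 \label{odes}
\end{equation}
Let \(\gamma=\min\{\alpha,(C_1+1)^{-1}\}\).  Since \(N\le q\) and
\(N'\ge0\), the first inequality gives \(\gamma(N+r)\le r(N+r)'\) for
almost every \(r\).  So \(r^{-\gamma}(N+r)\) is nondecreasing, and
\begin{equation}
 N(r)+r\le(A+1)r^\gamma\qquad(0<r\le1).
 \label{decay}
\end{equation}

We next improve the exponent to one.  If \(rN'<N\), the first
inequality in \eqref{odes} and \eqref{decay} give \(q\le Cr^\gamma\).
The second inequality and \(N\le q\) then give
\[
 1-\frac{rN'}{N}\le Cr^{\gamma/2}.
\]
This is trivially true if \(rN'\ge N\).  Consequently
\[
 \frac{d}{dr}\log\frac{N(r)}{r}\ge-Cr^{\gamma/2-1}
 \qquad\text{for a.e. }r\in(0,1).
\]
Integrating from \(r\) to \(1\), we find
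\[
 \Delta u_r(x_0)=\frac{q(x_0,r)}{r}\le\frac{N(r)}{r}
 \le Ae^{2C/\gamma}=:C_0 .
\]
Hence \(0\le D^2u_r\le C_0I\) in \(B_1\) for all \(r\le1\).  Since
\(|u_r-u|\le Ar\), the proposition follows as \(r\downarrow0\).
\end{proof}

\section{Completion of the proof}

With the Hessian bounded, the equation is uniformly elliptic, and the
remaining steps are standard.  We use the following theorem of Evans,
Krylov, and Caffarelli \cite[Theorems~6.6 and~8.1]{CaffarelliCabre}.
Let \(G:\Sym(n)\to\R\) be concave and uniformly elliptic, with
\(G(0)=0\).  There is \(\bar\alpha\in(0,1)\), depending only on \(n\)
and the ellipticity constants, such that for \(0<\beta<\bar\alpha\)
every bounded viscosity solution of
\(G(D^2v)=k\in C^{0,\beta}(B_1)\) satisfies
\begin{equation}
 \|v\|_{C^{2,\beta}(B_{1/2})}
 \le K\bigl(\|v\|_{L^\infty(B_1)}+\|k\|_{C^{0,\beta}(B_1)}\bigr).
 \label{EKC}
\end{equation}
Here \(K\) depends only on \(n\), \(\beta\), and the ellipticity
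constants.

\begin{proposition}
\label{schauder}
In the setting of Section~2, \(u\in C^{2,\alpha}(B_{1/8})\) and
\(\|u\|_{C^{2,\alpha}(B_{1/8})}\le C\).
\end{proposition}

\begin{proof}
By Lemma~\ref{ae} and Proposition~\ref{hessian}, almost everywhere in
\(B_1\) the Hessian of \(u\) lies in the compact convex set
\[
 \mathcal K=\{X:0\le X\le C_0I,\ \sigma_2(X)\ge\lambda\}
 \subset\Gamma_2 .
\]
Let \(F=\sqrt{\sigma_2}\) and
\(G(X)=\min_{Y\in\mathcal K}\tr\bigl(DF(Y)X\bigr)\).  Then \(G\) is
concave and uniformly elliptic on \(\Sym(n)\).  It equals \(F\) on
\(\mathcal K\), because \(F\) is concave and homogeneous of degree
one.  Thus \(G(D^2u)=\sqrt f\) almost everywhere in \(B_1\).  By
Bony's maximum principle \cite{Lions}, a \(C^{1,1}\) function that
solves this equation almost everywhere is a viscosity solution.  So
\eqref{EKC} gives \(\|u\|_{C^{2,\beta}(B_{1/2})}\le C\) with
\(\beta=\frac12\min\{\alpha,\bar\alpha\}\).

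To reach the exponent \(\alpha\), let \(0<|\xi|\le1/8\) and
\(v=u(\cdot+\xi)-u\).  Since \(\sigma_2\) is quadratic,
\[
 \tr\bigl(D\sigma_2(Y)D^2v\bigr)=f(\cdot+\xi)-f
 \quad\text{in }B_{3/8},
 \qquad
 Y=\tfrac12\bigl(D^2u(\cdot+\xi)+D^2u\bigr)\in\mathcal K .
\]
The coefficients are uniformly elliptic and bounded in
\(C^{0,\beta}\).  The right-hand side has \(C^{0,\beta}\) norm at most
\(C|\xi|^{\alpha-\beta}\), and \(|v|\le L|\xi|\).  The linear interior
Schauder estimate \cite[Corollary~6.3]{GilbargTrudinger} yields
\[
 \|v\|_{C^{2,\beta}(B_{1/4})}
 \le C\bigl(\|v\|_{L^\infty(B_{3/8})}
 +\|f(\cdot+\xi)-f\|_{C^{0,\beta}(B_{3/8})}\bigr)
 \le C|\xi|^{\alpha-\beta}.
\]
Fix \(x\in B_{1/8}\).  Comparing \(D^2v\) at \(x\) and \(x+\xi\), we
get
\[
 |D^2u(x+2\xi)-2D^2u(x+\xi)+D^2u(x)|\le C|\xi|^\alpha .
\]
The quotient \(d(\xi)=|\xi|^{-\alpha}|D^2u(x+\xi)-D^2u(x)|\) therefore
satisfies \(d(\xi)\le2^{\alpha-1}d(2\xi)+C\) for \(0<|\xi|\le1/8\).
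Also \(d(\xi)\le C\) for \(1/8<|\xi|\le1/4\).  Since
\(2^{\alpha-1}<1\), iteration gives \(d(\xi)\le C\) for all
\(0<|\xi|\le1/4\), as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let \(u\) and \(f\) be as in the theorem, and let
\(\overline{B_{4\rho}(x_0)}\subset\Omega\).  The function
\[
 \widetilde u(x)=\rho^{-2}\bigl(u(x_0+\rho x)-u(x_0)\bigr)
\]
solves the equation in \(B_4\) with right-hand side
\(f(x_0+\rho x)\).  By convexity, its subgradients at points of
\(B_3\) have length at most
\(L=2\rho^{-2}\|u\|_{L^\infty(B_{4\rho}(x_0))}\).  The supremum of the
corresponding supporting affine functions is a convex
\(L\)-Lipschitz function on \(\R^n\) that equals \(\widetilde u\) in
\(B_3\).  It satisfies \eqref{setting}, so
Proposition~\ref{schauder} applies to it.  Hence
\(u\in C^{2,\alpha}(B_{\rho/8}(x_0))\), with a bound depending only on
\(n\), \(\alpha\), \(\rho\), and the norms \(\|u\|_{L^\infty}\),
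\(\|f^{-1}\|_{L^\infty}\), \(\|f\|_{C^{0,\alpha}}\) on
\(B_{4\rho}(x_0)\).  This proves that
\(u\in C^{2,\alpha}_{\mathrm{loc}}(\Omega)\).  When \(\Omega=B_2\), we
take \(\rho=1/4\) and let \(x_0\) range over \(B_{1/4}\) to obtain
\eqref{main-est}.
\end{proof}

\end{document}
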